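\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\slN}{\mathfrak{sl}_N}
\newcommand{\glN}{\mathfrak{gl}_N}
\newcommand{\aff}{\hat{\mathfrak{sl}}_N}
\newcommand{\ito}{\overset{i}{\to}}

\title{Pieri formula and the affine Yangian action\\ on the Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Kodera identifies the localized equivariant homology of the quiver varieties of type $A_{N-1}^{(1)}$ with the level one Fock space, as a module over both the Yangian for $\slN$ and the affine Lie algebra $\aff$.
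We give a short proof.
Apart from diagonal operators, only the sum of the lowering Chevalley generators has to be compared.
On the Fock space this sum is multiplication by the first power sum, and its matrix is given by Macdonald's Pieri formula.
We also correct the sign in the normalization of the fixed point classes.
\end{abstract}

\section{Introduction}

Fix $N \geq 2$.
The ring $F$ of symmetric functions is the level one Fock space of the affine Lie algebra $\aff$.
Uglov \cite{U} made the Yangian for $\glN$ act on $F$ and diagonalized its Gelfand-Zetlin subalgebra.
The eigenvectors $P_\lambda$ are limits of Macdonald symmetric functions at an $N$-th root of unity, and he named them Jack($\glN$) symmetric functions.

The Yangian $Y_\hbar(\slN)$ and the Lie algebra $\aff$ also act on the localized equivariant homology $H$ of the quiver varieties of type $A_{N-1}^{(1)}$ attached to the basic weight.
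Here both actions are restrictions of Varagnolo's action \cite{V} of a single algebra, the affine Yangian, whose two-parameter form is due to Guay \cite{G}.
The classes $[\lambda]$ of the torus fixed points form a basis of $H$ indexed by partitions.
Our purpose is to give a short proof of the following theorem of Kodera \cite[Theorem~1.1]{K1}, which relates the two constructions.

\begin{thm}[Theorem~\ref{thm:main}]
Let $\sigma_\lambda$ be the integer \eqref{eq:sigma}, and put
\[
b_\lambda = (-1)^{\sigma_\lambda} \prod_{\substack{s \in \lambda \\ h_\lambda(s) \equiv 0 \bmod N}} \bigl( \eps_1 (l_\lambda(s)+1) - \eps_2 a_\lambda(s) \bigr)^{-1} \, [\lambda].
\]
The $\mathbb{C}(\eps_1,\eps_2)$-linear bijection $H \to F$ which sends $b_\lambda$ to $P_\lambda$
\begin{itemize}
\item is an isometry,
\item intertwines the actions of $Y_\hbar(\slN)$,
\item intertwines the actions of $\aff$.
\end{itemize}
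\end{thm}

\begin{cor}[Corollary~\ref{cor:main}]
Exactly one action of the affine Yangian $Y_{\eps_1,\eps_2}(\aff)$ on $F$ restricts to the given actions of $Y_\hbar(\slN)$ and $\aff$.
\end{cor}

The conclusion of the theorem determines the signs up to a common factor.
The formula for them in the arXiv version of \cite{K1} is correct only for $N \equiv 3 \bmod 4$, and $\sigma_\lambda$ is the corrected exponent.
Remark~\ref{rem:sign} compares the two.

The proof in \cite{K1} computes the matrices of all Drinfeld generators on $F$.
It decomposes $F$ into simple Yangian modules and converts the Gelfand-Zetlin formulas of Nazarov-Tarasov into formulas about partitions.
This gives the squares of the matrix entries, and the square roots are chosen by specializing to $\hbar = 0$.
The Chevalley generators $X_0^\pm$, which lie outside the Yangian, are compared only after this specialization.

We start instead from the identity
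\[
X_0^- + X_1^- + \cdots + X_{N-1}^- = p_1
\]
of operators on $F$.
The matrix of $p_1$ in the basis $\{P_\lambda\}$ is given by the one-cell case of Macdonald's Pieri formula \cite{Mac}.
Each entry is a product over one column of a Young diagram, and localization on the quiver variety produces the same product, factor by factor.
The Cartan currents are diagonal on both sides, and their eigenvalues agree row by row.
The rest is formal.
The sum above determines its summands because they have distinct weights, the raising operators are obtained as adjoints, and the Chevalley generators and the Cartan currents together generate the Yangian.
Gelfand-Zetlin schemes, the formulas of Nazarov-Tarasov and the specialization are not needed, and $X_0^\pm$ are handled together with the other Chevalley generators.

The normalization of $[\lambda]$ and the isometry are taken from \cite{K1}, and our treatment of signs adapts the count in \cite[Lemma~5.6]{K1}.
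The plan of matching two distinguished bases goes back to Nagao's work \cite{Ng} on equivariant $K$-theory.
For $N=1$, that is, for Hilbert schemes and Jack symmetric functions, the relation between Pieri coefficients and localization is explained by Nakajima \cite[Section~3]{N2}; see also Carlsson-Okounkov \cite{CO}.
Proposition~\ref{prop:euler} is its analog for the cyclic quiver.
The link between $P_\lambda$ and torus fixed points was noticed by Belavin-Bershtein-Tarnopolsky \cite{BBT}.
Galakhov-Morozov-Tselousov \cite{GMT} describe the affine Yangian action on the $P_\lambda$ in terms of power sums, mainly for $N=2$, and discuss Pieri-like rules for it.
A purely algebraic construction of the affine Yangian action, at every level, is given in \cite{K2}.

Section~\ref{sec:Fock} collects the results of Macdonald and Uglov that we use.
Section~\ref{sec:quiver} introduces the quiver varieties and computes one ratio of Euler classes.
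The two sides are compared in Section~\ref{sec:comparison}.
The appendix concerns only the uniqueness in the corollary when $N=2$.

\section{Fock space}\label{sec:Fock}

Our conventions are those of \cite{K1}.
The ground field is $\K = \mathbb{C}(\eps_1,\eps_2)$, and $\hbar = \eps_1 + \eps_2$.
We put $I = \mathbb{Z}/N\mathbb{Z}$ and write $(a_{ij})_{i,j \in I}$ for the Cartan matrix of $\aff$.
Congruences are modulo $N$ unless another modulus is shown.
The symbol $\delta(\cdot)$ is $1$ on a true statement and $0$ on a false one.

\subsection{Preliminaries on partitions}

We view a partition $\lambda$ as the set of cells $(x,y) \in (\mathbb{Z}_{\geq 0})^2$ with $y < \lambda_{x+1}$.
Its length is $l(\lambda)$ and its transpose is ${}^t\lambda$.
For any cell $s = (x,y)$, inside $\lambda$ or not, put
\[
a_\lambda(s) = \lambda_{x+1} - y - 1, \quad l_\lambda(s) = {}^t\lambda_{y+1} - x - 1, \quad h_\lambda(s) = a_\lambda(s) + l_\lambda(s) + 1.
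\]
We call $s$ an $i$-cell if $y - x \equiv i$, and let $v_i(\lambda)$ count the $i$-cells of $\lambda$.
We also put
\[
k_a(\lambda) = \lambda_a - a + 1 \qquad (a \geq 1).
\]
For $s \in \lambda$ with $h_\lambda(s) \equiv 0$, set
\[
c_\lambda(s) = \eps_1 (l_\lambda(s)+1) - \eps_2 a_\lambda(s), \qquad c'_\lambda(s) = \eps_1 l_\lambda(s) - \eps_2 (a_\lambda(s)+1).
\]
For the other cells of $\lambda$, set $c_\lambda(s) = c'_\lambda(s) = 1$.
Let $c_\lambda = \prod_{s \in \lambda} c_\lambda(s)$ and $c'_\lambda = \prod_{s \in \lambda} c'_\lambda(s)$.

We write $\mu \to \lambda$ if $\lambda$ is obtained from $\mu$ by adding one cell, and $\mu \ito \lambda$ if that cell is an $i$-cell.
In this situation $C_{\lambda/\mu}$ denotes the set of cells of $\mu$ in the column of the new cell, and
\[
\psi_{\lambda/\mu} = \prod_{s \in C_{\lambda/\mu}} \frac{c_\lambda(s) \, c'_\mu(s)}{c'_\lambda(s) \, c_\mu(s)}.
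\]

\subsection{Jack($\glN$) symmetric functions}

Let $F$ be the ring of symmetric functions over $\K$, with Schur functions $s_\lambda$ and power sums $p_\lambda$.
The Chevalley generators of $\aff$ act on $F$ by
\[
X_i^- s_\mu = \sum_{\lambda \,:\, \mu \ito \lambda} s_\lambda, \qquad X_i^+ s_\lambda = \sum_{\mu \,:\, \mu \ito \lambda} s_\mu, \qquad H_i = [X_i^+, X_i^-] \qquad (i \in I).
\]
The level is one, that is, $\sum_i H_i = 1$.
The classical Pieri rule and its adjoint \cite[I, (5.16) and \S 5, Example~3]{Mac} give
\begin{equation}\label{eq:sum}
\sum_{i \in I} X_i^- = p_1, \qquad \sum_{i \in I} X_i^+ = \frac{\partial}{\partial p_1}.
\end{equation}
Uglov's bilinear form is
\[
\langle p_\lambda, p_\mu \rangle_F = \delta_{\lambda\mu} \, z_\lambda \, (-\eps_2/\eps_1)^{l_N(\lambda)}.
\]
Here $z_\lambda$ is the order of the centralizer of a permutation of cycle type $\lambda$, and $l_N(\lambda)$ counts the nonzero parts of $\lambda$ divisible by $N$.
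As $N \geq 2$, adding a part $1$ does not change $l_N$.
Hence the two operators in \eqref{eq:sum} are adjoint for $\langle \ , \ \rangle_F$.

The Macdonald symmetric functions $P_\lambda(q,t)$ lie in $s_\lambda + \sum_{\mu < \lambda} \mathbb{Q}(q,t) s_\mu$, where $<$ is the dominance order, and are orthogonal for the form
\[
\langle p_\lambda, p_\mu \rangle_{q,t} = \delta_{\lambda\mu} \, z_\lambda \prod_{a=1}^{l(\lambda)} \frac{1 - q^{\lambda_a}}{1 - t^{\lambda_a}}.
\]
Put $\rho_\lambda(s) = (1 - q^{a_\lambda(s)} t^{l_\lambda(s)+1})/(1 - q^{a_\lambda(s)+1} t^{l_\lambda(s)})$.
The norm formula and the one-cell Pieri formula \cite[VI, (6.19) and (6.24)(iv)]{Mac} state that
\begin{align}
\langle P_\lambda(q,t), P_\lambda(q,t) \rangle_{q,t} &= \prod_{s \in \lambda} \rho_\lambda(s)^{-1}, \label{eq:Mac1} \\
p_1 P_\mu(q,t) &= \sum_{\lambda \,:\, \mu \to \lambda} \Biggl( \prod_{s \in C_{\lambda/\mu}} \frac{\rho_\lambda(s)}{\rho_\mu(s)} \Biggr) P_\lambda(q,t). \label{eq:Mac2}
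\end{align}
Let $\omega$ be a primitive $N$-th root of unity, and embed $\mathbb{Q}(q,t)$ in $\K((z))$ by $q = \omega e^{-\eps_2 z}$, $t = \omega e^{\eps_1 z}$.
The Jack($\glN$) symmetric function $P_\lambda$ is the value of $P_\lambda(q,t)$ at $z=0$ \cite[9.4]{U}.

\begin{prop}\label{prop:Pieri}
This value exists, and we have
\[
\langle P_\lambda, P_\mu \rangle_F = \delta_{\lambda\mu} \frac{c'_\lambda}{c_\lambda}, \qquad p_1 P_\mu = \sum_{\lambda \,:\, \mu \to \lambda} \psi_{\lambda/\mu} P_\lambda.
\]
\end{prop}

\begin{proof}
For $(a,l) \neq (0,0)$, the leading term of $1 - q^a t^l$ is $1 - \omega^{a+l}$ if $a + l \not\equiv 0$, and $-(\eps_1 l - \eps_2 a) z$ if $a + l \equiv 0$.
So at $z = 0$ the form $\langle \ , \ \rangle_{q,t}$ becomes $\langle \ , \ \rangle_F$, and $\rho_\lambda(s)$ takes the nonzero value $c_\lambda(s)/c'_\lambda(s)$.
The Gram-Schmidt process which produces the $P_\lambda(q,t)$ from the Schur functions divides only by the norms \eqref{eq:Mac1}, so it creates no pole at $z=0$.
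Now put $z = 0$ in the orthogonality relations, in \eqref{eq:Mac1} and in \eqref{eq:Mac2}.
\end{proof}

\subsection{Uglov's Yangian action}

The Yangian $Y_\hbar(\slN)$ has Drinfeld generators $X_{i,r}^\pm, H_{i,r}$ $(1 \leq i \leq N-1, \ r \geq 0)$; see \cite{D}.
Among its defining relations are $[X_{i,r}^+, X_{i,0}^-] = H_{i,r}$, $[H_{i,0}, X_{i,r}^\pm] = \pm 2 X_{i,r}^\pm$ and
\[
[H_{i,1}, X_{i,r}^\pm] - [H_{i,0}, X_{i,r+1}^\pm] = \pm \hbar (H_{i,0} X_{i,r}^\pm + X_{i,r}^\pm H_{i,0}).
\]
The last two combine to give the well-known recursion
\begin{equation}\label{eq:recursion}
X_{i,r+1}^\pm = \pm \tfrac{1}{2} \bigl[ H_{i,1} - \tfrac{\hbar}{2} H_{i,0}^2, \, X_{i,r}^\pm \bigr].
\end{equation}

Let $Y_{-\hbar}(\glN)$ be the Yangian generated by the coefficients of series $T_{ij}(u) = \delta_{ij} - \hbar \sum_{r \geq 1} T_{ij}^{(r)} u^{-r}$ with
\[
(u-v)[T_{ij}(u), T_{kl}(v)] = -\hbar \bigl( T_{kj}(u) T_{il}(v) - T_{kj}(v) T_{il}(u) \bigr).
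\]
Its principal quantum minors are $A_0(u) = 1$ and
\[
A_i(u) = \sum_{w \in \mathfrak{S}_i} \sgn(w) \, T_{w(1),1}(u) \, T_{w(2),2}(u + \hbar) \cdots T_{w(i),i}(u + (i-1)\hbar).
\]
It contains $Y_\hbar(\slN)$ by Drinfeld's embedding (\cite{D}, \cite[Section~3.1]{Mo}), under which $X_{i,0}^+ = T_{i,i+1}^{(1)}$, $X_{i,0}^- = T_{i+1,i}^{(1)}$ and
\begin{equation}\label{eq:HA}
H_i(u) := 1 + \hbar \sum_{r \geq 0} H_{i,r} u^{-r-1}
= \frac{A_{i+1}(u - \frac{i+1}{2}\hbar)}{A_i(u - \frac{i+1}{2}\hbar)} \cdot \frac{A_{i-1}(u - \frac{i-1}{2}\hbar)}{A_i(u - \frac{i-1}{2}\hbar)}.
\end{equation}

We let $Y_{-\hbar}(\glN)$ act on $F$ as in \cite[Section~10]{U}.
That action depends rationally on a parameter $\beta$, which we set equal to $-\hbar/(N\eps_2)$.
Our $T_{ij}(u)$ is Uglov's $T_{ji}(-u/\hbar - 1/2)$.
Only the following two properties of the action are used.

\begin{thm}[{Uglov \cite[(10.5) and Proposition~10.3]{U}}]\label{thm:Uglov}
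\leavevmode
\begin{enumerate}
\item[\rm (i)] For $1 \leq i \leq N-1$, the element $X_{i,0}^\pm$ acts on $F$ as $X_i^\pm$.
\item[\rm (ii)] Given $\lambda$, write $k_a(\lambda) = j_a - N m_a$ with $1 \leq j_a \leq N$ and $m_a \in \mathbb{Z}$.
There are a multiple $n \geq l(\lambda)$ of $N$ and a series $f(u) \in 1 + u^{-1}\K[[u^{-1}]]$ such that, for $0 \leq i \leq N$,
\[
A_i(u) P_\lambda = \prod_{r=0}^{i-1} f(u + r\hbar) \prod_{\substack{1 \leq a \leq n \\ j_a \leq i}} \frac{u + N\eps_2 m_a - \hbar(a - \frac{1}{2})}{u + N\eps_2 m_a - \hbar(a - \frac{3}{2})} \, P_\lambda.
\]
\end{enumerate}
\end{thm}

\section{Quiver variety}\label{sec:quiver}

\subsection{Basics}

We refer to \cite{N1} for quiver varieties.
Let $V = \bigoplus_{i \in I} V_i$ have dimension vector $\bv = (v_i)$.
Consider endomorphisms $B, \bar{B}$ of $V$ of degrees $1, -1$ and maps $\xi \colon \mathbb{C} \to V_0$, $\eta \colon V_0 \to \mathbb{C}$.
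We require that $[B, \bar{B}] + \xi\eta = 0$ and that $\eta$, extended by zero to $V$, vanish on no nonzero $(B,\bar{B})$-invariant subspace.
The quotient of the set of such data by $\prod_i GL(V_i)$ is the quiver variety $\mathfrak{M}(\bv)$.
It is nonsingular of dimension $2D(\bv)$, where
\[
D(\bv) = v_0 + \sum_{j \in I} (v_j v_{j+1} - v_j^2).
\]
The torus $T = (\mathbb{C}^\times)^2$ acts by $(B, \bar{B}, \xi, \eta) \mapsto (t_1 B, t_2 \bar{B}, t_1 t_2 \xi, \eta)$.
The weight, or first Chern class, of the character $t_1^x t_2^y$ is $\eps_1 x + \eps_2 y$.
We put
\[
H = \bigoplus_{\bv} H_*^T(\mathfrak{M}(\bv)) \otimes_{\mathbb{C}[\eps_1,\eps_2]} \K.
\]

The spaces $V_i$ give tautological bundles $\mathcal{V}_i$.
Define an equivariant $K$-theory class $\mathcal{C}_i$ on $\mathfrak{M}(\bv)$ by
\[
t_1 t_2 \, \mathcal{C}_i = \delta_{i,0} + t_1 \mathcal{V}_{i+1} + t_2 \mathcal{V}_{i-1} - (1 + t_1 t_2) \mathcal{V}_i.
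\]
Let $\alpha_i$ be the $i$-th unit vector.
The Hecke correspondence $\mathfrak{P}_i(\bv) \subset \mathfrak{M}(\bv - \alpha_i) \times \mathfrak{M}(\bv)$ is the nonsingular subvariety of pairs whose first member is a subrepresentation of the second.
It has two projections $\pi_1, \pi_2$ and carries the line bundle $\mathcal{L}_i = \pi_2^* \mathcal{V}_i / \pi_1^* \mathcal{V}_i$.
For $i \in I$ and $r \geq 0$, Varagnolo's operators on $H$ are
\begin{align*}
x_{i,r}^+ &= \sum_{\bv} (-1)^{\delta_{i,0} + 1 - v_i + v_{i-1}} \, \pi_{1*} \bigl( c_1(\mathcal{L}_i)^r \cap \pi_2^*(-) \bigr), \\
x_{i,r}^- &= \sum_{\bv} (-1)^{v_i - v_{i+1}} \, \pi_{2*} \bigl( c_1(\mathcal{L}_i)^r \cap \pi_1^*(-) \bigr), \\
h_i(u) &= 1 + \hbar \sum_{r \geq 0} h_{i,r} u^{-r-1} = \frac{c_{-1/u}(\mathcal{C}_i)}{c_{-1/u}(t_1 t_2 \, \mathcal{C}_i)} \cap (-),
\end{align*}
where $c_{-1/u} = \sum_k (-1/u)^k c_k$ is the equivariant Chern polynomial.
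In particular
\begin{equation}\label{eq:rank}
h_{j,0} = \rank \mathcal{C}_j = \delta_{j,0} - \sum_{i \in I} a_{ji} v_i, \qquad \sum_{j \in I} h_{j,0} = 1.
\end{equation}

These operators define an action of the affine Yangian $Y_{\eps_1,\eps_2}(\aff)$ (\cite{V}; see \cite[Section~5]{K1} for the two-parameter form).
The two module structures in the main theorem are its restrictions.
The Lie algebra $\aff$ acts by $x_{i,0}^\pm, h_{i,0}$.
To describe the action of $Y_\hbar(\slN)$, put $\theta_i = i(\eps_1 - \eps_2)/2$ for $1 \leq i \leq N-1$.
Then $H_i(u)$ acts as $h_i(u - \theta_i)$, and $X_{i,r}^\pm$ acts by the formula for $x_{i,r}^\pm$ with $c_1(\mathcal{L}_i) + \theta_i$ in place of $c_1(\mathcal{L}_i)$.

\subsection{Torus fixed points}

Give the monomial $t_1^x t_2^y$ the degree $y - x \in I$.
For a Laurent polynomial $E$ in $t_1, t_2$, let $E_i$ be its part of degree $i$, and let $E^*$ be obtained by inverting $t_1$ and $t_2$.
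Put
\[
V_\lambda = \sum_{(x,y) \in \lambda} t_1^x t_2^y, \qquad E(\mu,\lambda) = V_\mu^* + t_1 t_2 V_\lambda - (1 - t_1)(1 - t_2) V_\mu^* V_\lambda.
\]
We use the following standard description of the fixed points; see \cite{VV}, in particular Lemmas~7 and~8 there.
The $T$-fixed points of $\mathfrak{M}(\bv)$ are the partitions $\lambda$ with $v_i(\lambda) = v_i$ for all $i$, and the fiber of $\mathcal{V}_i$ at $\lambda$ has character $(V_\lambda)_i$.
The fixed points of $\mathfrak{P}_i(\bv)$ are the pairs $\mu \ito \lambda$ with $\lambda \in \mathfrak{M}(\bv)$.
The tangent space to $\mathfrak{M}(\bv)$ at $\lambda$ and the normal space to $\mathfrak{P}_i(\bv)$ at $(\mu,\lambda)$ have characters
\begin{equation}\label{eq:TN}
T_\lambda = E(\lambda,\lambda)_0, \qquad \mathcal{N}_{\mu\lambda} = E(\mu,\lambda)_0 - t_1 t_2.
\end{equation}

By the localization theorem, the fixed point classes $[\lambda]$ are a basis of $H$, and on $\mathfrak{P}_i(\bv)$ we have
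\begin{equation}\label{eq:loc}
\pi_{2*} \pi_1^* [\mu] = \sum_{\lambda \,:\, \mu \ito \lambda} \frac{e(\mathcal{N}_{\mu\lambda})}{e(T_\lambda)} [\lambda], \qquad
\pi_{1*} \pi_2^* [\lambda] = \sum_{\mu \,:\, \mu \ito \lambda} \frac{e(\mathcal{N}_{\mu\lambda})}{e(T_\mu)} [\mu].
\end{equation}
Here the Euler class $e$ is the product of the weights.
The bilinear form on $H$ is the localized intersection pairing multiplied by $(-1)^{D(\bv)}$, that is,
\[
\langle [\lambda], [\mu] \rangle_H = \delta_{\lambda\mu} \, (-1)^{D(\bv)} \, e(T_\lambda) \qquad (\lambda \in \mathfrak{M}(\bv)).
\]

The next identity and its proof are from Nakajima-Yoshioka \cite[Theorem~2.11]{NY}.

\begin{lem}\label{lem:hook}
For any partitions $\mu$ and $\lambda$,
\[
E(\mu,\lambda) = \sum_{s \in \mu} t_1^{l_\lambda(s)+1} t_2^{-a_\mu(s)} + \sum_{s \in \lambda} t_1^{-l_\mu(s)} t_2^{a_\lambda(s)+1}.
\]
\end{lem}

\begin{proof}
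Summing along the rows of $\mu$ and the columns of $\lambda$ gives
\[
(1 - t_2) V_\mu^* = \sum_{x \geq 0} t_1^{-x} \bigl( t_2^{1 - \mu_{x+1}} - t_2 \bigr), \qquad (1 - t_1) V_\lambda = \sum_{y \geq 0} t_2^y \bigl( 1 - t_1^{{}^t\lambda_{y+1}} \bigr).
\]
In the product of these two sums, the terms with nonpositive exponent of $t_2$ add up to
\[
\sum_{s = (x,y) \in \mu} \bigl( t_1^{-x} - t_1^{l_\lambda(s)+1} \bigr) t_2^{-a_\mu(s)} = V_\mu^* - \sum_{s \in \mu} t_1^{l_\lambda(s)+1} t_2^{-a_\mu(s)}.
\]
Hence the first sum in the lemma is the part of $E(\mu,\lambda)$ with nonpositive exponent of $t_2$.
Since $E(\mu,\lambda) = t_1 t_2 E(\lambda,\mu)^*$, the second sum is the part with positive exponent.
\end{proof}

\begin{prop}\label{prop:euler}
We have $\langle [\lambda], [\lambda] \rangle_H = c_\lambda c'_\lambda$.
If $\mu \to \lambda$, then
\[
\frac{e(\mathcal{N}_{\mu\lambda})}{e(T_\lambda)} = (-1)^{\kappa_{\lambda/\mu}} \, \frac{c_\mu}{c_\lambda} \, \psi_{\lambda/\mu},
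\]
where $\kappa_{\lambda/\mu} = \#\{ s \in C_{\lambda/\mu} \mid h_\lambda(s) \equiv 0 \} + \#\{ s \in C_{\lambda/\mu} \mid h_\mu(s) \equiv 0 \}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:hook}, each $s \in \lambda$ gives a first and a second monomial of $E(\lambda,\lambda)$.
They have degree $0$ exactly when $h_\lambda(s) \equiv 0$, and then their weights are $c_\lambda(s)$ and $-c'_\lambda(s)$.
There are $D(\bv)$ such cells because $\dim T_\lambda = 2D(\bv)$.
This proves the first assertion.

Now let $\mu \to \lambda$ and $C = C_{\lambda/\mu}$.
The new cell has hook length $1$, so it contributes neither to $T_\lambda$ nor to $c_\lambda$.
It contributes $t_1 t_2$ to $E(\mu,\lambda)$, and this term is removed in \eqref{eq:TN}.
Each $s \in \mu$ gives two monomials of $E(\mu,\lambda)$.
\begin{itemize}
\item If $s \in C$, then $a_\mu(s) = a_\lambda(s)$. The first monomial is the same as in $E(\lambda,\lambda)$, and the second is the same as in $E(\mu,\mu)$.
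\item If $s \notin C$, then $l_\mu(s) = l_\lambda(s)$. The first monomial is the same as in $E(\mu,\mu)$, and the second is the same as in $E(\lambda,\lambda)$.
\end{itemize}
Cancelling the weights shared with $T_\lambda$, we obtain
\[
\frac{e(\mathcal{N}_{\mu\lambda})}{e(T_\lambda)} = (-1)^{\kappa_{\lambda/\mu}} \prod_{s \in C} \frac{c'_\mu(s)}{c'_\lambda(s)} \prod_{s \in \mu \setminus C} \frac{c_\mu(s)}{c_\lambda(s)} = (-1)^{\kappa_{\lambda/\mu}} \, \frac{c_\mu}{c_\lambda} \, \psi_{\lambda/\mu}. \qedhere
\]
\end{proof}

\section{Comparison of the actions}\label{sec:comparison}

\subsection{Chevalley generators}

Given $\lambda$, choose $n \geq l(\lambda)$ such that $n/N$ is an odd integer, and put
\begin{equation}\label{eq:sigma}
\sigma_\lambda = \sum_{1 \leq a < b \leq n} \left( \left\lfloor \frac{k_a(\lambda) - k_b(\lambda)}{N} \right\rfloor - \left\lfloor \frac{b - a}{N} \right\rfloor \right), \qquad b_\lambda = (-1)^{\sigma_\lambda} \frac{[\lambda]}{c_\lambda}.
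\end{equation}
We have $\sigma_\emptyset = 0$ for every $n$.
So the next lemma also shows, by induction on the size of $\lambda$, that $b_\lambda$ does not depend on $n$.

\begin{lem}\label{lem:sign}
Let $\mu \ito \lambda$, and use the same $n$ for both partitions.
Then
\[
\sigma_\lambda - \sigma_\mu \equiv v_i(\lambda) - v_{i+1}(\lambda) + \kappa_{\lambda/\mu} \pmod 2.
\]
\end{lem}

\begin{proof}
Write $k_b = k_b(\lambda)$, and let $a$ be the index with $\lambda_a = \mu_a + 1$.
Then $k_a \equiv i+1$.
Put
\begin{gather*}
n_1 = \#\{ b < a \mid k_b \equiv i \}, \qquad n_2 = \#\{ b < a \mid k_b \equiv i+1 \}, \\
n_3 = \#\{ b \mid a < b \leq n, \ k_b \equiv i+1 \}.
\end{gather*}
Passing from $\mu$ to $\lambda$ raises $k_a$ by one and fixes the other $k_b$, so $\sigma_\lambda - \sigma_\mu = n_3 - n_1$.
The cell of $C_{\lambda/\mu}$ in the $b$-th row has hook length $k_b - k_a + 1$ in $\lambda$ and $k_b - k_a$ in $\mu$, so $\kappa_{\lambda/\mu} = n_1 + n_2$.
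Along the $b$-th row of $\lambda$, the difference $y - x$ runs from $1 - b$ to $k_b - 1$.
Telescoping in each row gives
\[
v_i(\lambda) - v_{i+1}(\lambda) = \sum_{b=1}^n \bigl( \delta(k_b \equiv i+1) - \delta(1 - b \equiv i+1) \bigr) = n_2 + 1 + n_3 - \frac{n}{N}.
\]
The lemma follows because $n/N$ is odd.
\end{proof}

\begin{prop}\label{prop:Chevalley}
For every $i \in I$ we have
\[
x_{i,0}^- \, b_\mu = \sum_{\lambda \,:\, \mu \ito \lambda} \psi_{\lambda/\mu} \, b_\lambda,
\]
and $x_{i,0}^+$ is adjoint to $x_{i,0}^-$ for $\langle \ , \ \rangle_H$.
\end{prop}

\begin{proof}
By \eqref{eq:loc} and Proposition~\ref{prop:euler},
\[
x_{i,0}^- \frac{[\mu]}{c_\mu} = \sum_{\lambda \,:\, \mu \ito \lambda} (-1)^{v_i(\lambda) - v_{i+1}(\lambda) + \kappa_{\lambda/\mu}} \, \psi_{\lambda/\mu} \frac{[\lambda]}{c_\lambda},
\]
and Lemma~\ref{lem:sign} removes the signs.
For $\mu \ito \lambda$ with $\lambda \in \mathfrak{M}(\bv)$, formula \eqref{eq:loc} also gives
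\begin{align*}
\langle x_{i,0}^- [\mu], [\lambda] \rangle_H &= (-1)^{v_i - v_{i+1} + D(\bv)} \, e(\mathcal{N}_{\mu\lambda}), \\
\langle [\mu], x_{i,0}^+ [\lambda] \rangle_H &= (-1)^{\delta_{i,0} + 1 - v_i + v_{i-1} + D(\bv - \alpha_i)} \, e(\mathcal{N}_{\mu\lambda}).
\end{align*}
These are equal since $D(\bv) - D(\bv - \alpha_i) = \delta_{i,0} + v_{i-1} + v_{i+1} - 2v_i + 1$.
For all other $\mu, \lambda$, both pairings vanish.
\end{proof}

\subsection{Cartan currents}

\begin{prop}\label{prop:Cartan}
For $1 \leq i \leq N-1$, the eigenvalue of $h_i(u - \theta_i)$ on $[\lambda]$ equals the eigenvalue of $H_i(u)$ on $P_\lambda$.
\end{prop}

\begin{proof}
Take $n, j_a, m_a, f$ as in Theorem~\ref{thm:Uglov}~(ii), let $a$ range over $1, \ldots, n$, and put $w_a = \eps_1 (a-1) + \eps_2 \lambda_a$.
The fiber of $t_1 t_2 \, \mathcal{C}_i$ at $\lambda$ is the degree $i$ part of
\begin{equation}\label{eq:rows}
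1 - (1 - t_1)(1 - t_2) V_\lambda = t_1^n + \sum_{a=1}^n \bigl( t_1^{a-1} t_2^{\lambda_a} - t_1^a t_2^{\lambda_a} \bigr).
\end{equation}
The monomial $t_1^n$ has degree $0 \neq i$.
The two monomials indexed by $a$ have degrees $j_a$, $j_a - 1$ and weights $w_a$, $w_a + \eps_1$.
A term of weight $w$ and sign $\pm$ in $t_1 t_2 \, \mathcal{C}_i$ contributes the factor $\bigl( (u - w + \hbar)/(u - w) \bigr)^{\pm 1}$ to $h_i(u)$.
Thus $h_i(u)$ acts on $[\lambda]$ by
\[
\phi_i(u) = \prod_{j_a = i} \frac{u - w_a + \hbar}{u - w_a} \prod_{j_a = i+1} \frac{u - w_a - \eps_1}{u - w_a + \eps_2}.
\]
On the other side, $N \eps_2 m_a - \hbar(a-1) = \eps_2 j_a - w_a$.
So Theorem~\ref{thm:Uglov}~(ii) says that $A_j(u)/A_{j-1}(u)$ acts on $P_\lambda$ by
\[
f(u + (j-1)\hbar) \prod_{j_a = j} \frac{u + \eps_2 j - w_a - \hbar/2}{u + \eps_2 j - w_a + \hbar/2}.
\]
Insert this into \eqref{eq:HA} for $j = i+1$ and $j = i$.
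The factor $f(u + \frac{i-1}{2}\hbar)$ occurs in both cases and cancels.
Since $\eps_2 i - \hbar i/2 = -\theta_i$, what remains is $\phi_i(u - \theta_i)$.
\end{proof}

\subsection{Isomorphism}

\begin{thm}\label{thm:main}
The $\K$-linear bijection $H \to F$, $b_\lambda \mapsto P_\lambda$, is an isometry, and it intertwines both the actions of $Y_\hbar(\slN)$ and the actions of $\aff$.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:Pieri} and~\ref{prop:euler}, both bases are orthogonal with squared norms $c'_\lambda / c_\lambda$.
Hence the map is an isometry, and we use it to identify $H$ with $F$.

Propositions~\ref{prop:Pieri} and~\ref{prop:Chevalley} give $\sum_i x_{i,0}^- = p_1$.
Taking adjoints, we get $\sum_i x_{i,0}^+ = \partial/\partial p_1$.
By \eqref{eq:sum} this means that, for either sign,
\begin{equation}\label{eq:zero}
\sum_{i \in I} \bigl( x_{i,0}^\pm - X_i^\pm \bigr) = 0.
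\end{equation}
By Proposition~\ref{prop:Cartan}, the two actions of each $H_{j,r}$ coincide.
Together with Theorem~\ref{thm:Uglov}~(i), this gives $h_{j,0} = H_j$ for $j \neq 0$.
Then $h_{0,0} = H_0$ as well, since both modules have level one.
It follows that
\[
[H_j, \, x_{i,0}^\pm - X_i^\pm] = \pm a_{ji} \, (x_{i,0}^\pm - X_i^\pm) \qquad (i,j \in I).
\]
The columns of the Cartan matrix are pairwise distinct, so the summands in \eqref{eq:zero} lie in distinct simultaneous eigenspaces of the maps $[H_j, -]$.
Therefore each summand vanishes, and the two actions of $\aff$ coincide.

Using Theorem~\ref{thm:Uglov}~(i) again, we now know that the two actions of $Y_\hbar(\slN)$ agree on all $X_{i,0}^\pm$ and all $H_{i,r}$.
By \eqref{eq:recursion} they agree on all $X_{i,r}^\pm$.
\end{proof}

\begin{cor}\label{cor:main}
Exactly one action of $Y_{\eps_1,\eps_2}(\aff)$ on $F$ restricts to the given actions of $Y_\hbar(\slN)$ and $\aff$.
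\end{cor}

\begin{proof}
For existence, transport Varagnolo's action from $H$ to $F$ by Theorem~\ref{thm:main}.
For uniqueness it suffices to determine the operators $x_{0,r}^\pm$, because $h_{0,r} = [x_{0,r}^+, x_{0,0}^-]$.
If $N \geq 3$, they are determined recursively by the defining relations
\begin{align*}
[h_{1,1}, x_{0,r}^+] + x_{0,r+1}^+ &= -\eps_1 h_{1,0} x_{0,r}^+ - \eps_2 x_{0,r}^+ h_{1,0}, \\
[h_{1,1}, x_{0,r}^-] - x_{0,r+1}^- &= \eps_2 h_{1,0} x_{0,r}^- + \eps_1 x_{0,r}^- h_{1,0}
\end{align*}
of the affine Yangian \cite[Definition~5.1]{K1}.
The case $N = 2$ is in the appendix.
\end{proof}

\begin{rem}
The equalities of operators in Theorem~\ref{thm:main} do not depend on Varagnolo's theorem.
Apart from consequences of \eqref{eq:rank}, the only relation on $H$ that we used is \eqref{eq:recursion}, and it can be checked directly.
Expanding $\log h_i(u - \theta_i)$ shows that $H_{i,1} - \frac{\hbar}{2} H_{i,0}^2$ acts by the class $c_1(\mathcal{C}_i) + (\theta_i + \frac{\hbar}{2}) \rank \mathcal{C}_i$.
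On $\mathfrak{P}_i(\bv)$ we have $\pi_1^* \mathcal{C}_i - \pi_2^* \mathcal{C}_i = (1 + t_1^{-1} t_2^{-1}) \mathcal{L}_i$.
So the two pullbacks of that class differ by $2(c_1(\mathcal{L}_i) + \theta_i)$, which is \eqref{eq:recursion}.
\end{rem}

\begin{rem}\label{rem:sign}
No $\psi_{\lambda/\mu}$ is zero, so compatibility with $\aff$ determines the normalization of the classes $[\lambda]$ up to one common scalar.
The arXiv version of \cite{K1} uses the sign exponent
\[
\eps_\lambda = \#\{ (a,b) \mid 1 \leq a < b \leq Nd, \ j_a \geq j_b \},
\]
where $d$ is the least odd integer with $l(\lambda) < Nd$.
To compare it with $\sigma_\lambda$, take $n = Nd$ and note that $\lfloor (k_a - k_b)/N \rfloor = m_b - m_a - 1 + \delta(j_a \geq j_b)$.
Adding a $0$-cell lowers $\sum_a m_a$ by one, and adding any other cell leaves it unchanged.
For the empty partition, $(j_a)$ consists of $d$ copies of $(N, \ldots, 1)$.
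Hence
\[
\sigma_\lambda - \eps_\lambda \equiv \binom{N}{2} + (N-1) \, v_0(\lambda) + \binom{d}{2} \binom{N+1}{2} \pmod 2.
\]
The right-hand side is independent of $\lambda$ exactly when $N \equiv 3 \bmod 4$.
For other $N$ the exponent $\eps_\lambda$ has to be replaced by $\sigma_\lambda$.
For example, if $N = 2$ then $\eps_\emptyset = \eps_{(1)} = 1$, although $x_{0,0}^- [\emptyset] = -[(1)]$ and $X_0^- P_\emptyset = P_{(1)}$.
\end{rem}

\appendix
\section*{Appendix}

We prove the uniqueness in Corollary~\ref{cor:main} for $N = 2$.
In this case the defining relation \cite[(5.17)]{K1} says that, for each $r \geq 0$, the series
\begin{equation}\label{eq:A1}
\bigl[ h_1(u), \, (u^2 + \eps_1\eps_2) x_{0,r}^\pm - 2u x_{0,r+1}^\pm + x_{0,r+2}^\pm \bigr] \pm \hbar \bigl\{ h_1(u), \, u x_{0,r}^\pm - x_{0,r+1}^\pm \bigr\} \tag{A.1}
\end{equation}
is a polynomial in $u$, where $\{ \ , \ \}$ is the anticommutator.

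Suppose that two extensions differ in some matrix entry of some $x_{0,r}^\pm$ in the basis $\{P_\lambda\}$.
Let $y_r$ $(r \geq 0)$ be the differences in this entry, and let $\phi, \phi'$ be the eigenvalues of $h_1(u)$ on its target and source.
Comparing weights gives $\phi - \phi' = \mp 2\hbar u^{-1} + O(u^{-2})$.
As $y_0 = 0$, there is an $r$ with $y_r = 0 \neq y_{r+1}$.
With $\gamma = y_{r+2}/y_{r+1}$, relation \eqref{eq:A1} for this $r$ becomes
\begin{equation}\label{eq:A2}
(2u - \gamma)(\phi - \phi') \pm \hbar (\phi + \phi') = \mp 2\hbar. \tag{A.2}
\end{equation}
Use \eqref{eq:A2} to eliminate $\phi + \phi'$ from \eqref{eq:A1} for $r+1$.
We find that $\phi - \phi'$ has a denominator of degree at most two.
By \eqref{eq:A2}, the poles of $\phi$ and $\phi'$ then lie in a common set of at most two points.

Cancelling terms in \eqref{eq:rows} shows that the eigenvalue of $h_1(u)$ on $P_\lambda$ is a product over the addable and removable $1$-cells $(x,y)$ of $\lambda$.
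With $w = \eps_1 x + \eps_2 y$, the factor is $(u - w + \hbar)/(u - w)$ for an addable cell and $(u - w - \hbar)/(u - w)$ for a removable one.
These cells lie on distinct diagonals, so no zero cancels a pole.
The eigenvalues of $h_{1,0}$ on the source and target differ by $2$ and are even by \eqref{eq:rank}.
Hence one of $\phi, \phi'$ comes from two cells of the same kind, and the other either equals $1$ or comes from the same two cells, one of each kind.
In the first case \eqref{eq:A2} allows only one pole, whereas there are two.
In the second case $\phi$ and $\phi'$ have a common zero, which again contradicts \eqref{eq:A2}.
\qed

\end{document}
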